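\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bof}{\mathbf{f}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\kn}{\mathbf{k}_n}
\newcommand{\Kn}{\mathbf{K}_{nn}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Sharp thresholds for pointwise uncertainty quantification in sparse variational Gaussian process regression with Brownian motion and Mat\'ern priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many eigenvector inducing variables a sparse variational Gaussian process needs for pointwise inference on a H\"older function. For the rescaled Brownian motion prior of regularity $\gamma$, we find the worst-case bias and the variances, with exact constants, for every growing number $m$ of inducing variables. It follows that the coverage theorem of Travis and Ray holds under the optimal condition $m\gg n^{1/(1+2\gamma)}$, while the minimax rate requires an additional factor $(\log n)^{1/(2+\gamma)}$. For the Mat\'ern prior with uniform random design on $[0,1]^d$ and $\gamma>(d+1)/4$, we obtain the limiting coverage and the sharp threshold. When $d\ge2$, this threshold can be polynomially larger than the one for $L^2$-estimation.
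\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{eq:model}
y_i=f(x_i)+\eps_i,\qquad \eps_i\sim^{iid}N(0,1),\qquad i=1,\dots,n,
\end{equation}
at design points $x_i\in\cX=[0,1]^d$, and place a Gaussian process (GP) prior on $f$. Since the posterior is expensive to compute, it is often replaced by the sparse variational approximation (SGPR) of Titsias \cite{T09}, built from $m$ inducing variables. We ask how large $m$ must be for the resulting credible interval for $f(x)$ to be reliable.

Travis and Ray \cite{TR23} studied this question for eigenvector inducing variables, a rescaled Brownian motion prior of regularity $\gamma$ and an $\alpha$-H\"older truth, where $\alpha,\gamma\in(0,1]$. They showed that the SGPR inherits the contraction rate and coverage properties of the posterior if
\begin{equation}\label{eq:old}
m\gg n^{\frac1{1+2\gamma}\cdot\frac{2+\alpha}{1+\alpha}} .
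\end{equation}
Their simulations suggested that $m\gg n^{1/(1+2\gamma)}$ is enough. They left open both the minimal $m$ and the extension to Mat\'ern priors. Our contributions are as follows.
\begin{enumerate}
\item For Brownian motion, we give the first-order asymptotics of all quantities governing worst-case coverage, for every $\alpha\in(0,1]$, $\gamma>0$ and $m\to\infty$.
\item The coverage theorem of \cite{TR23} holds with \eqref{eq:old} replaced by $m\gg n^{1/(1+2\gamma)}$. In the undersmoothing case this condition is also necessary.
\item Their contraction theorem does not extend that far. For $\alpha=\gamma$, the minimax rate is attained if and only if $m\gtrsim n^{1/(1+2\gamma)}(\log n)^{1/(2+\gamma)}$.
\item For the Mat\'ern prior with uniform random design and $\alpha>\gamma>(d+1)/4$, the SGPR reproduces the posterior law of $f(x)$ uniformly over a H\"older ball if and only if
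\[
m\gg n^{\frac{d}{2\gamma+d}\max\left(1,\ \frac{6\gamma+2d}{4\gamma+2\alpha+d+1}\right)} .
\]
We then identify the limiting coverage. Between the $L^2$-threshold $n^{d/(2\gamma+d)}$ and this one, the worst-case coverage tends to zero, although the prior undersmooths.
\end{enumerate}

\textbf{Related work.} To our knowledge, \eqref{eq:old} was the best condition available for this problem. Pointwise coverage of the full Brownian posterior is due to Sniekers and van der Vaart \cite{SV15}. Yang et al.\ \cite{YBP17} found non-degenerate limiting coverage for full posteriors, assuming bounded kernel eigenfunctions and a summability condition on the coefficients of the truth. Our Mat\'ern limit agrees with theirs for $d=1$, but needs neither assumption. Hou and Li \cite{HL26} obtained pointwise rates over H\"older balls for untruncated ridge regression with a wavelet kernel, and showed that a Sobolev RKHS alone does not guarantee the optimal bias. For SGPRs, contraction and credible balls in $L^2$ are treated in \cite{NSZ22,NSZ23}, and approximation in Kullback--Leibler divergence in \cite{BRW19,X26}.

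Our lower bounds reflect classical properties of Fourier sums. The constant $\kappa_\alpha$ below and its zigzag extremal function go back to Nikol'skii \cite{N45}, and the exponent $(d-1)/2$ is that of the Lebesgue constants of spherical partial sums \cite{AIN76}. To transfer the latter to a random kernel matrix, we combine a localization identity with the argument of Davis and Kahan \cite{DK70} and with resolvent-weighted concentration, an idea from relative perturbation theory \cite{JW18,W19,SW26}.

\textbf{Organization.} Section \ref{sec:setup} describes the method, Section \ref{sec:results} states the results and Section \ref{sec:disc} discusses what remains open. All proofs are in Section \ref{sec:proofs}.

\section{Problem setup and eigenvector inducing variables}\label{sec:setup}

We write $a\ll b$ for $a/b\to0$ and $a\sim b$ for $a/b\to1$, and use $\lesssim$ and $\asymp$ for bounds up to constants independent of $n$ and $m$. For $\alpha,L>0$, let $\cF$ be the set of functions on $\cX$ whose derivatives of order less than $\alpha$ are bounded by $L$, and whose derivatives of order $\lceil\alpha\rceil-1$ are $(\alpha-\lceil\alpha\rceil+1)$-H\"older with constant $L$. The data $\by$ follow \eqref{eq:model} with a true function $f_0$, and $\bof_0=(f_0(x_i))_{i\le n}$. We fix an interior point $x$ of $\cX$ and a sequence $m=m_n\to\infty$ with $m\le n$. The probabilities $P_{f_0}$ are conditional on the design.

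Let the prior be a centred GP with kernel $k$, and put $\kn=(k(x,x_i))_{i\le n}$. Let $\mu_1\ge\dots\ge\mu_n$ and $\bv_1,\dots,\bv_n$ be the eigenvalues and orthonormal eigenvectors of $\Kn=(k(x_i,x_j))_{i,j}$. Under the SGPR $Q^*$ with inducing variables $\bv_j^T(f(x_i))_{i\le n}$, $j\le m$, the value $f(x)$ has law $N(\nu_m,\sigma_m^2)$, where \cite[Section 2.2]{TR23}
\[
\nu_m=\sum_{j\le m}\frac{(\kn^T\bv_j)(\bv_j^T\by)}{1+\mu_j},\qquad
\sigma_m^2=k(x,x)-\sum_{j\le m}\frac{(\kn^T\bv_j)^2}{1+\mu_j}.
\]
The case $m=n$ is the full posterior. Put $b_m=E_{f_0}\nu_m-f_0(x)$, $t_m^2=\mathrm{var}_{f_0}(\nu_m)$ and $\br_m=\sum_{j>m}(1+\mu_j)^{-1}\bv_j\bv_j^T\kn$. By \cite[Lemma 3.1]{TR23},
\begin{equation}\label{eq:gap}
b_m=b_n-\br_m^T\bof_0,\qquad t_m^2=t_n^2-\|\br_m\|^2,\qquad \sigma_m^2=\sigma_n^2+\br_m^T\kn\ge\sigma_n^2+\|\br_m\|^2 ,
\end{equation}
where the inequality holds because $\mu_j\ge0$.

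\section{Main results}\label{sec:results}

\subsection{General criteria for pointwise inference}

For $\delta\in(0,1)$, let $P(|N(0,1)|\le z_\delta)=1-\delta$. The coverage of the credible interval is $q_m(f_0)=P_{f_0}(|\nu_m-f_0(x)|\le z_\delta\sigma_m)$. Define
\[
\underline q_m=\inf_{f_0\in\cF}q_m(f_0),\qquad \bar b_m=\sup_{f_0\in\cF}|b_m|,\qquad G_m=\sup_{f_0\in\cF}|\br_m^T\bof_0| .
\]
We measure contraction by $\epsilon_m^2=\sup_{\cF}E_{f_0}E_{Q^*}|f(x)-f_0(x)|^2=\bar b_m^2+t_m^2+\sigma_m^2$. We call the SGPR \emph{pointwise exact} if
\[
\sup_{f_0\in\cF}E_{f_0}\big\|N(\nu_m,\sigma_m^2)-N(\nu_n,\sigma_n^2)\big\|_{TV}\to0 .
\]

\begin{lemma}\label{lem:general}
We have $q_m(f_0)=P(|N(b_m,t_m^2)|\le z_\delta\sigma_m)$ and $\underline q_m=P(|N(\bar b_m,t_m^2)|\le z_\delta\sigma_m)$. The SGPR is pointwise exact if and only if $\sigma_m/\sigma_n\to1$ and $G_m/\sigma_n\to0$.
\end{lemma}

\subsection{Rescaled Brownian motion prior with fixed design}

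As in \cite{TR23}, let $d=1$, $N=n+1/2$, $x_i=i/N$ and $k(u,u')=c_n(u\wedge u')$ with $c_n=N^{\frac{1-2\gamma}{1+2\gamma}}$. Throughout this subsection $\alpha\in(0,1]$, $\gamma>0$ and
\[
\lambda=N^{\frac1{1+2\gamma}},\qquad \rho=\frac{\pi m}\lambda,\qquad
\kappa_\alpha=\frac{2^{1+\alpha}}{\pi^{2+\alpha}}\int_0^{\pi/2}t^\alpha\sin t\,dt .
\]

\begin{theorem}[Exact asymptotics]\label{thm:asymp}
For every sequence $m\to\infty$,
\begin{gather}
\sigma_m^2\sim\frac{\arctan\rho+1/\rho}{\pi\lambda^{2\gamma}},\qquad
t_m^2\sim\frac{\arctan\rho+\rho/(1+\rho^2)}{2\pi\lambda^{2\gamma}},\label{eq:var}\\
\bar b_m\sim \frac{L\,\Gamma(1+\alpha)}{\lambda^{\alpha}}+\frac{L\kappa_\alpha\log m}{(1+\rho^2)\,m^\alpha}.\label{eq:bias}
\end{gather}
Moreover, $G_m$ is bounded by a multiple of the last term, and is asymptotically equal to it if $m\ll n$.
\end{theorem}

For $n=1000$ and $\gamma=1/2$, formula \eqref{eq:var} gives 90\% intervals of length $0.52$ at $m=5$ and $0.41$ at $m=n$. The simulations in \cite[Table 3]{TR23} report $0.52$ at $m\approx\sqrt n/\log n\approx5$ and $0.42$ at $m=n$.

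\begin{theorem}[Thresholds]\label{thm:thresh}
\begin{itemize}
\item[(i)] If $\alpha>\gamma$, then $\epsilon_m\lesssim\lambda^{-\gamma}$ if and only if $m\gtrsim\lambda$. The SGPR is pointwise exact if and only if $m\gg\lambda$.
\item[(ii)] If $\alpha\le\gamma$, then $\epsilon_m\lesssim\lambda^{-\alpha}$ if and only if $m\gtrsim\lambda(\log\lambda)^{1/(2+\alpha)}$. The SGPR is pointwise exact if and only if $m\gg(\lambda^{2+\gamma}\log\lambda)^{1/(2+\alpha)}$.
\end{itemize}
\end{theorem}

Thus for $\alpha=\gamma=1$ the minimax rate requires order $(n\log n)^{1/3}$ inducing variables, where \eqref{eq:old} asks for more than $n^{1/2}$. Turning to coverage, let $p_\delta=P(|N(0,1/2)|\le z_\delta)$ and
\[
V(\rho)=\frac{\arctan\rho+\rho/(1+\rho^2)}{2(\arctan\rho+1/\rho)}<\frac12=V(\infty).
\]

\begin{theorem}[Coverage]\label{thm:cov}
\begin{itemize}
\item[(i)] (Undersmoothing) Let $\alpha>\gamma$. If $\rho\to\rho_0\in(0,\infty]$, then $q_m(f_0)\to P(|N(0,V(\rho_0))|\le z_\delta)$ uniformly over $\cF$. The limit is $p_\delta$ for all $f_0\in\cF$ if and only if $m\gg\lambda$.
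\item[(ii)] (Correct smoothing) Let $\alpha=\gamma$. If $m\gg\lambda$, then for each $p\in(0,p_\delta]$ some multiple $f_0$ of $|\cdot-x|^\alpha$ has $q_m(f_0)\to p$. If $m\gtrsim\lambda$ and $m/\{\lambda(\log\lambda)^{1/(2+\alpha)}\}\to c\in[0,\infty]$, then
\[
\underline q_m\to P\Big(\Big|N\Big(\sqrt2L\Big\{\Gamma(1+\alpha)+\frac{\kappa_\alpha}{\pi^2c^{2+\alpha}}\Big\},\frac12\Big)\Big|\le z_\delta\Big),
\]
where the limit is zero for $c=0$.
\item[(iii)] (Oversmoothing) If $\alpha<\gamma$ and $m\gg\lambda$, then $q_m(L|\cdot-x|^\alpha)\to0$.
\item[(iv)] (Few inducing variables) Let $m\ll\lambda$ and $\pi L\kappa_\alpha c_n^{-1/2}m^{1/2-\alpha}\log m\to c\in[0,\infty]$. Then $\underline q_m\to1$ if $c<z_\delta$, and $\underline q_m\to0$ if $c>z_\delta$.
\end{itemize}
\end{theorem}

Parts (i)--(iii) contain \cite[Theorem 3.6]{TR23} under the condition $m\gg n^{1/(1+2\gamma)}$. Part (iv) shows that a small $m$ is not always safe: if $\gamma>1/2$ and $m$ grows slowly enough, the worst-case coverage vanishes even when $\alpha>\gamma$.

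\begin{remark}[A single truth]
Let $\alpha=\gamma$ and $\lambda\lesssim m\ll\lambda(\log\lambda)^{1/(2+\alpha)}$. Then $\bar b_m/\sigma_m\to\infty$, so the uniform boundedness principle gives one $f_0\in\cF$ with $\limsup|b_m|/\sigma_m=\infty$. For this $f_0$, contraction at the minimax rate fails and $\liminf q_m(f_0)=0$.
\end{remark}

\subsection{Mat\'ern prior with random design}

Now let $d\ge1$ and let $x_1,x_2,\dots$ be i.i.d.\ uniform on $[0,1]^d$. With $\ip\xi=(1+|\xi|^2)^{1/2}$, the Mat\'ern kernel of regularity $\gamma$ is
\[
k(u,u')=(2\pi)^{-d}\int_{\R^d}e^{i\xi\cdot(u-u')}\ip\xi^{-2s}d\xi,\qquad s=\gamma+d/2 .
\]
We assume $\gamma\ge1/2$ and now put $\lambda=n^{1/(2\gamma+d)}$. Let $\Lambda(t)=\log t$ if $d=1$, and $\Lambda(t)=t^{(d-1)/2}$ if $d\ge2$. The next two results hold for almost every design sequence.

\begin{proposition}\label{prop:matern}
Let $0<\alpha<s$.
\begin{itemize}
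\item[(a)] $\sigma_n\asymp\lambda^{-\gamma}$ and $t_n^2/\sigma_n^2\to2\gamma/(2\gamma+d)$. The ratio $\sigma_m/\sigma_n$ is bounded if and only if $m\gtrsim\lambda^d$, and tends to one if and only if $m\gg\lambda^d$.
\item[(b)] $\bar b_n\lesssim\lambda^{-\alpha}$, and $\bar b_m\gtrsim\lambda^{-\alpha}$ for every $m$.
\item[(c)] If $\lambda^d\lesssim m\le n/\log^6n$ and $\theta_m=m^{-1/d}+m\log^4n/n$, then
\[
\Lambda(1/\theta_m)\lesssim\frac{G_m}{n\,m^{-(2s+\alpha)/d}}\lesssim\Lambda(m^{1/d})+\sqrt{m\theta_m}.
\]
The two bounds have the same order when $m^{1+1/d}\log^4n\le n$.
\end{itemize}
\end{proposition}

For $\alpha\ge\gamma$, define
\[
\beta=\frac{6\gamma+2d}{4\gamma+2\alpha+d+1},\qquad
m^*=\begin{cases}\lambda(\log n)^{1/(3\gamma+1)}&\text{if }d=1\text{ and }\alpha=\gamma,\\ \lambda^{d\max(1,\beta)}&\text{otherwise.}\end{cases}
\]
We use the condition
\begin{equation}\label{eq:C}
(d+1)\beta<2\gamma+d .
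\end{equation}
It holds whenever $\beta<1$, that is, $\alpha>\gamma+(d-1)/2$. It also holds for all $\alpha\ge\gamma$ if $\gamma>(d+1)/4$, since in the worst case $\alpha=\gamma$ it reads $12\gamma^2+(2d-4)\gamma>d(d+1)$.

\begin{theorem}\label{thm:matern}
Let $\alpha\ge\gamma$ and assume \eqref{eq:C}.
\begin{itemize}
\item[(i)] $\epsilon_m\lesssim\lambda^{-\gamma}$ if and only if $m\gtrsim m^*$. The SGPR is pointwise exact if and only if $m\gg m^*$.
\item[(ii)] If $\alpha>\gamma$ and $m\gg m^*$, then uniformly over $\cF$,
\[
q_m(f_0)\to P\Big(\Big|N\Big(0,\frac{2\gamma}{2\gamma+d}\Big)\Big|\le z_\delta\Big)\in(1-\delta,1).
\]
\item[(iii)] If $\lambda^d\lesssim m\ll m^*$, then $\underline q_m\to0$.
\end{itemize}
If instead $\alpha<\gamma$, then $\underline q_m\to0$ for every $m\gtrsim\lambda^d$, without assuming \eqref{eq:C}.
\end{theorem}

For example, if $d=2$ and $\alpha=\gamma=3/2$, then $n^{2/5}$ inducing variables give the minimax rate in $L^2$ \cite{NSZ22}, whereas the pointwise minimax rate needs order $n^{13/30}$. By dominated convergence, (ii) also holds after averaging over the design. The lower bounds are conditional on the design, since the unfavourable $f_0$ depends on $\mu_{m+1}$.

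\section{Discussion}\label{sec:disc}

For both priors, the width of the credible interval stabilizes at the $L^2$-threshold. Its centre may need more inducing variables, because an abrupt spectral cutoff gives the regression weights slowly decaying, oscillating tails.

In the Brownian setting of \cite{TR23}, the minimal number of inducing variables is now determined. For the Mat\'ern prior we do not treat $\gamma<1/2$ or non-uniform designs. When \eqref{eq:C} fails, the bounds in Proposition \ref{prop:matern}(c) still hold but need not match, and we do not know the exact threshold. Other inducing variables, squared exponential priors and data-driven choices of $\gamma$ are not addressed here.

\begin{thebibliography}{99}\small
\bibitem{AIN76} Sh.~A. Alimov, V.~A. Il'in and E.~M. Nikishin. Convergence problems of multiple trigonometric series and spectral decompositions I. \emph{Russian Math. Surveys} 31, 1976.
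\bibitem{BRW19} D.~Burt, C.~E. Rasmussen and M.~van der Wilk. Rates of convergence for sparse variational Gaussian process regression. \emph{ICML}, 2019.
\bibitem{DK70} C.~Davis and W.~M. Kahan. The rotation of eigenvectors by a perturbation III. \emph{SIAM J. Numer. Anal.} 7, 1970.
\bibitem{HL26} Y.~Hou and Y.~Li. Kernel ridge regression over H\"older classes: function and derivative losses. arXiv:2607.26065.
\bibitem{JW18} M.~Jirak and M.~Wahl. Relative perturbation bounds with applications to empirical covariance operators. arXiv:1802.02869.
\bibitem{M17} S.~Minsker. On some extensions of Bernstein's inequality for self-adjoint operators. \emph{Statist. Probab. Lett.} 127, 2017.
\bibitem{NSZ22} D.~Nieman, B.~Szab\'o and H.~van Zanten. Contraction rates for sparse variational approximations in Gaussian process regression. \emph{J. Mach. Learn. Res.} 23, 2022.
\bibitem{NSZ23} D.~Nieman, B.~Szab\'o and H.~van Zanten. Uncertainty quantification for sparse spectral variational approximations in Gaussian process regression. \emph{Electron. J. Stat.} 17, 2023.
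\bibitem{N45} S.~M. Nikol'skii. Approximation of periodic functions by trigonometric polynomials. \emph{Trudy Mat. Inst. Steklov.} 15, 1945.
\bibitem{SV15} S.~Sniekers and A.~van der Vaart. Credible sets in the fixed design model with Brownian motion prior. \emph{J. Statist. Plann. Inference} 166, 2015.
\bibitem{SW26} B.~Stankewitz and M.~Wahl. Higher-order spectral perturbation expansions II: kernel matrices and manifold learning. arXiv:2606.16373.
\bibitem{T09} M.~Titsias. Variational learning of inducing variables in sparse Gaussian processes. \emph{AISTATS}, 2009.
\bibitem{TR23} L.~Travis and K.~Ray. Pointwise uncertainty quantification for sparse variational Gaussian process regression with a Brownian motion prior. \emph{NeurIPS}, 2023. arXiv:2310.00097.
\bibitem{Tr15} J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 2015.
\bibitem{W19} M.~Wahl. On the perturbation series for eigenvalues and eigenprojections. arXiv:1910.08460.
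\bibitem{X26} H.~Xun. Spectral and directional approximation in sparse variational Gaussian processes. arXiv:2612.24419.
\bibitem{YBP17} Y.~Yang, A.~Bhattacharya and D.~Pati. Frequentist coverage and sup-norm convergence rate in Gaussian process regression. arXiv:1708.04753.
\end{thebibliography}

\section*{Supplementary material}
\appendix
\section{Proofs}\label{sec:proofs}

\subsection{General criteria}

\begin{proof}[Proof of Lemma \ref{lem:general}]
The coverage formulas hold since $\nu_m-f_0(x)$ has law $N(b_m,t_m^2)$, whose mass on a centred interval decreases in $|b_m|$. The total variation distance is a bounded function of the pair $(\sigma_m/\sigma_n,(\nu_n-\nu_m)/\sigma_n)$, and tends to zero exactly when this pair tends to $(1,0)$. Finally, $\nu_n-\nu_m$ has law $N(\br_m^T\bof_0,\|\br_m\|^2)$, and $\|\br_m\|^2\le\sigma_m^2-\sigma_n^2$ by \eqref{eq:gap}.
\end{proof}

\subsection{Rescaled Brownian motion prior}

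Let $\omega_j=(j-1/2)\pi$. By \cite[Lemma A.1]{TR23},
\[
\mu_j=\frac{\lambda^2}{4N^2\sin^2(\omega_j/2N)}=\frac{\lambda^2}{\omega_j^2}+O\Big(\frac{\lambda^2}{N^2}\Big),\qquad v_j^l=\sqrt{2/N}\,\sin(\omega_jx_l).
\]
Put $w(t)=\lambda^2/\{\lambda^2+4N^2\sin^2(t/2N)\}$ and $w_j=w(\omega_j)$, so that $w_j=\mu_j/(1+\mu_j)$ for $j\le n$. With $W=(1+\rho^2)^{-1}$ we have $w_{m+1}\asymp W$, and $w_{m+1}\sim W$ if $m\ll n$.

Write $x=(1-\vartheta)x_i+\vartheta x_{i+1}$ with $\vartheta\in[0,1)$. The vector $\kn$ is the same convex combination of its values at $x_i$ and $x_{i+1}$. Hence so are $\br_m$ and the weights of $\nu_m$.

\begin{proof}[Proof of \eqref{eq:var}]
Let $\bar v_j=(1-\vartheta)v_j^i+\vartheta v_j^{i+1}$. Then $\kn^T\bv_j=\mu_j\bar v_j$ and $k(x,x)-\sum_j\mu_j\bar v_j^2=\vartheta(1-\vartheta)\lambda^2/N^2$. Therefore
\[
\sigma_m^2=\sum_{j\le m}w_j\bar v_j^2+\sum_{j>m}\mu_j\bar v_j^2+O(\lambda^2/N^2),\qquad t_m^2=\sum_{j\le m}w_j^2\bar v_j^2 .
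\]
Here $N\bar v_j^2=1-\cos(2\omega_jx)+O(j/N)$. The cosines have bounded partial sums and the coefficients in each sum decrease. Summation by parts gives
\begin{align*}
N\sigma_m^2&=\sum_{j\le m}\frac{\lambda^2}{\lambda^2+\omega_j^2}+\sum_{j=m+1}^\infty\frac{\lambda^2}{\omega_j^2}+O\Big(1+\frac{\lambda^2}{m^2}+\frac{\lambda^2\log N}N\Big),\\
Nt_m^2&=\sum_{j\le m}\frac{\lambda^4}{(\lambda^2+\omega_j^2)^2}+O\Big(1+\frac{(m\wedge\lambda)^2}N\Big).
\end{align*}
The main terms have orders $\lambda+\lambda^2/m$ and $m\wedge\lambda$, and dominate the errors. Comparing them with integrals and using $\lambda/N=\lambda^{-2\gamma}$ yields \eqref{eq:var}.
\end{proof}

The next lemma rests on the exponential form of the posterior weights, as in \cite{SV15}.

\begin{lemma}\label{lem:fullbias}
We have $\bar b_n\le(1+o(1))L\Gamma(1+\alpha)\lambda^{-\alpha}$. If $f_0=f_{0,n}\in\cF$ equals $L|\cdot-x|^\alpha$ within distance $h_n\gg1/\lambda$ of $x$, then $b_n\sim L\Gamma(1+\alpha)\lambda^{-\alpha}$.
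\end{lemma}

\begin{proof}
At $x_i$, the weights of $\nu_n$ solve $(I+\Kn^{-1})\mathbf a=\mathbf e_i$. Apart from the first and last, the rows of $\Kn^{-1}$ are the second differences $(N/\lambda)^2(-1,2,-1)$. Let $\cosh\psi=1+\lambda^2/(2N^2)$, so that $\psi\sim\lambda/N$. The sequence $a_l=\tanh(\psi/2)e^{-\psi|l-i|}$ solves all interior equations, and the other two up to $O(e^{-c\lambda})$. Since $\|(I+\Kn^{-1})^{-1}\|\le1$, it equals $\mathbf a$ up to an exponentially small error.

The measures $\sum_{l\in\mathbb Z}a_l\delta_{\lambda(l/N-x)}$ have mass one and uniformly exponential tails, and they converge weakly to $\frac12e^{-|t|}dt$. The same holds at $x_{i+1}$. Both claims follow from $|f_0(u)-f_0(x)|\le L|u-x|^\alpha$ and $\int\frac12|t|^\alpha e^{-|t|}dt=\Gamma(1+\alpha)$.
\end{proof}

For $f_0\in\cF$, extend $f_0-f_0(0)$ to a function $\tilde f$ on $\R$ that is odd about $0$ and even about $1$. It is $\alpha$-H\"older, and its Fourier series contains only the functions $\sin(\omega_ju)$. Let $\phi$ be an even Schwartz function with integral one and Fourier support in $[-1,1]$. For fixed $K\ge1$, set $p=\tilde f*(m/K)\phi(m\cdot/K)$ and $g=\tilde f-p$. Then $p$ lies in the span of $\sin(\omega_ju)$, $j\le m$, the H\"older constant of $g$ is bounded, and
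\begin{equation}\label{eq:jackson}
\|g\|_\infty\lesssim(K/m)^\alpha,\qquad\|p''\|_\infty\lesssim(m/K)^{2-\alpha}.
\end{equation}

\begin{lemma}\label{lem:dirichlet}
Let $H(u)=\sin(\pi mu)/(\pi u)$. Uniformly over $\cF$,
\[
b_m-b_n=w_{m+1}\int_0^1H(u-x)g(u)\,du+O_K\big(Wm^{-\alpha}+WN^{-\alpha}\log m\big).
\]
\end{lemma}

\begin{proof}
We apply $\br_m$ to the three parts of $f_0=f_0(0)+p+g$. By convexity we may use the vector $\br_m$ at a design point $x_i$ with $|x_i-x|\le1/N$. Its entries are $r_l=\sum_{j>m}w_jv_j^iv_j^l$, so it annihilates $p$. Moreover, by summation by parts,
\[
\sum_lr_l=N^{-1}\sum_{j=m+1}^nw_j\cot(\omega_j/2N)\sin(\omega_jx_i)=O(W/m).
\]

It remains to treat $g$. Using the symmetry $j\mapsto2N+1-j$ and $\sin(\omega_{n+1}x_l)=0$,
\[
Nr_l=R(x_l-x_i)-R(x_l+x_i),\qquad R(u)=\frac12\sum_{j=m+1}^{2N-m}w_j\cos(\omega_ju).
\]
Let $D_j(u)=\sum_{k\le j}\cos(\omega_ku)=\sin(\pi ju)/\{2\sin(\pi u/2)\}$. For $u\in\mathbb Z/N$ with $0<|u|<2$ we have $D_{2N-m}(u)=-D_m(u)$, and hence
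\[
R(u)+w_{m+1}D_m(u)=\frac12\sum_{j=m+1}^{2N-m-1}(w_j-w_{j+1})D_j(u).
\]
The function $w$ is symmetric about $\pi N$, and $|w^{(k)}(t)|\lesssim\lambda^2(\lambda+t)^{-2-k}$ on $[0,\pi N]$ for $k\le2$. Put $\bar m=m+\lambda\le2N$. A second summation by parts bounds the right side by a multiple of $W/\{\bar m\sin^2(\pi u/2)\}$. The left side is also $O(W\bar m)$ for every $u$. So its absolute value, summed over the points $u=x_l\pm x_i$, is $O(NW)$.

Both $D_m(x_l+x_i)$ and $(D_m-H)(x_l-x_i)$ are bounded, because $x$ is interior. It follows that
\[
\sum_l\big|r_l+N^{-1}w_{m+1}H(x_l-x_i)\big|\lesssim W .
\]
Finally, $|H(u)|+|H'(u)|/m\lesssim m/(1+m|u|)$. Replacing $N^{-1}\sum_lH(x_l-x_i)g(x_l)$ by the integral therefore costs $O\{(N^{-\alpha}+\|g\|_\infty m/N)\log m\}=O_K(N^{-\alpha}\log m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Lemma \ref{lem:dirichlet} with $K=1$ gives $G_m\lesssim Wm^{-\alpha}\log m$.

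Now let $m\ll n$, and put $I_k=[(2k-\frac12)/m,(2k+\frac32)/m]$. On $I_k$, the function $\sin(\pi mu)$ is orthogonal to affine functions, and $1/(\pi u)=m/(2\pi k)+O(m/k^2)$ if $k\ne0$. By \eqref{eq:jackson},
\begin{equation}\label{eq:blocks}
\int_0^1H(u-x)g(u)\,du=\sum_k\frac m{2\pi k}\int_{I_k}f_0(x+u)\sin(\pi mu)\,du+O\Big(\frac{K^\alpha+K^{\alpha-2}\log m}{m^\alpha}\Big).
\end{equation}
The sum runs over $k\neq0$ with $x+I_k\subset[0,1]$, for which $\sum_k1/|k|\sim2\log m$. Pairing points placed symmetrically about each of the two zeros of the sine in $I_k$ gives
\begin{equation}\label{eq:pair}
\Big|\int_{I_k}f_0(x+u)\sin(\pi mu)\,du\Big|\le2L\int_0^{1/(2m)}(2t)^\alpha\sin(\pi mt)\,dt=\frac{\pi L\kappa_\alpha}{m^{1+\alpha}} .
\end{equation}
Letting $n\to\infty$ and then $K\to\infty$ shows that $G_m\le(1+o(1))L\kappa_\alpha Wm^{-\alpha}\log m$.

For the lower bound, let $k_0=\lceil\log^2m\rceil$ and $Z=\{k/m:k\in\mathbb Z,\ |k|\ge k_0\}$. Let $e(u)=1$ for $|u|<k_0/m$, and $e(u)=\mathrm{sign}\sin(\pi m|u|)$ otherwise. Define
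\[
f_0(x+u)=L\min\big\{|u|^\alpha,\ 2^{\alpha-1}e(u)\,\mathrm{dist}(u,Z)^\alpha\big\}.
\]
The sign $e$ changes only on $Z$, and $2^{\alpha-1}(a^\alpha+b^\alpha)\le(a+b)^\alpha$. So both functions in the minimum have H\"older constant at most one, and $f_0\in\cF$. For $|k|>k_0$, this $f_0$ attains equality in \eqref{eq:pair}, with the sign of $k$. The other terms of \eqref{eq:blocks} contribute $O(m^{-\alpha}\log k_0)$. Hence $b_m-b_n\sim L\kappa_\alpha Wm^{-\alpha}\log m$, which proves the claim about $G_m$.

If $m\le\lambda\log n$, then $k_0/m\gg1/\lambda$, so the same $f_0$ attains the bound of Lemma \ref{lem:fullbias}. Both contributions are positive, and \eqref{eq:bias} follows. If $m>\lambda\log n$, then $Wm^{-\alpha}\log m\ll\lambda^{-\alpha}$, and \eqref{eq:bias} follows from Lemma \ref{lem:fullbias} alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thresh}]
The function $\arctan\rho+1/\rho$ decreases strictly from $\infty$ to $\pi/2$. So $\sigma_m\lesssim\lambda^{-\gamma}$ exactly when $m\gtrsim\lambda$, and $\sigma_m\sim\sigma_n$ exactly when $m\gg\lambda$. For $m\gtrsim\lambda$, the last term of \eqref{eq:bias} has order $\lambda^2m^{-2-\alpha}\log m$. For $m\lesssim\lambda$, it is $\gg\lambda^{-\alpha}$. Comparing it with $\lambda^{-(\alpha\wedge\gamma)}$ gives the statements on $\epsilon_m$. Comparing it with $\lambda^{-\gamma}$ and using Lemma \ref{lem:general} gives those on exactness. The lower bound on $G_m$ applies because all the thresholds are $o(n)$.
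\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
We have $t_m^2/\sigma_m^2\sim V(\rho)$. In (i), $\bar b_m\lesssim\lambda^{-\alpha}\log n\ll\sigma_m$, which gives the limit. If $\rho$ is bounded along a subsequence, then $q_m(0)$ stays bounded away from $p_\delta$ along it. The limits of $\underline q_m$ in (ii) and (iv) follow by inserting Theorem \ref{thm:asymp} into Lemma \ref{lem:general}. For (iv), note that $\sigma_m^2\sim c_n/(\pi^2m)$ and $V(\rho)\to0$.

Finally, let $f_0=a|\cdot-x|^\alpha$, $m\gg\lambda$ and $K=1$. Since $\phi$ is even and rapidly decreasing, and $|f_0''(x+u)|\lesssim|u|^{\alpha-2}$, we have $|g(x+u)|\lesssim m^{-\alpha}(1+m|u|)^{-1}$ for $u$ in a fixed neighbourhood of zero. The integral in Lemma \ref{lem:dirichlet} is then $O(m^{-\alpha})$, so $b_m-b_n=o(\lambda^{-\alpha})$. Thus $b_m/\sigma_m=(\sqrt2a\Gamma(1+\alpha)+o(1))\lambda^{\gamma-\alpha}$. This proves (iii) and, on varying $a\ge0$, the first part of (ii).
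\end{proof}

\subsection{Mat\'ern prior}

From now on, $\ip{\cdot,\cdot}$ and $\|\cdot\|$ applied to functions refer to the RKHS $\cH=H^s(\R^d)$, with $\|g\|^2=(2\pi)^{-d}\int|\hat g|^2\ip\xi^{2s}d\xi$. Note that $s\ge1$. With $k_u=k(u,\cdot)$, define the operators
\[
S=\sum_ik_{x_i}\otimes k_{x_i},\quad \bar S=n\int_\cX k_u\otimes k_u\,du,\quad T=n\int_{\R^d}k_u\otimes k_u\,du,\quad\tilde S=T+S-\bar S\ge S .
\]
Thus $\ip{g,Sg}=\sum_ig(x_i)^2$, $\bar S=ES$, and $T$ is the Fourier multiplier $n\ip\xi^{-2s}$. We compare $S$ with $\tilde S$ by localization, and $\tilde S$ with $T$ by concentration.

The operator $S$ has unit eigenfunctions $\mu_j^{-1/2}\sum_iv_j^ik_{x_i}$ with eigenvalues $\mu_j$. Let $\Pi$ project onto the orthogonal complement of the first $m$ of them, and put $r=(1+S)^{-1}\Pi k_x$. Expanding in this basis gives
\begin{equation}\label{eq:dict}
\br_m=(r(x_i))_i,\quad\sigma_n^2=\ip{k_x,(1+S)^{-1}k_x},\quad t_n^2=\ip{k_x,S(1+S)^{-2}k_x},\quad\sigma_m^2-\sigma_n^2=\ip{k_x,Sr}.
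\end{equation}

Call a frequency $M$ \emph{admissible} if $\sqrt\lambda\le M\le(n/\log^5n)^{1/d}$. For such $M$ set
\[
\tau=nM^{-2s},\qquad\eta=M^d\log^2n/n,\qquad\theta=M^{-1}+\eta\log^2n=o(1),
\]
and $A=\tau(\tau+S)^{-1}$, $\tilde A=\tau(\tau+\tilde S)^{-1}$, $A_0=\tau(\tau+T)^{-1}$. Direct integration gives $\|A_0^{1/2}k_x\|\asymp M^{-\gamma}$. We consider $\Delta\in[\theta,1]$ and $\zeta\in\mathbb C$ with
\begin{equation}\label{eq:zeta}
\tau/2\le|\zeta|\le2\tau,\qquad\mathrm{dist}(\zeta,[0,\infty))\ge\Delta\tau,
\end{equation}
and write $W_\zeta=|T-\zeta|^{-1/2}$, so that $\|W_\zeta\|\le(\tau\Delta)^{-1/2}$.

\begin{lemma}[Concentration]\label{lem:conc}
Almost surely, for all large $n$, all admissible $M$ and all $\Delta,\zeta$ as above,
\begin{equation}\label{eq:conc}
\|W_\zeta(S-\bar S)W_\zeta\|\lesssim\sqrt{\eta/\Delta}\le1/\log n .
\end{equation}
Consequently $\#\{i:|x_i-x|\le R\}\lesssim nR^d$ for $R\ge1/M$, and $\mu_{m+1}\asymp nm^{-2s/d}$ for $\lambda^{2d/3}\le m\le n/\log^6n$.
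\end{lemma}

\begin{proof}
We use the Bernstein inequality with intrinsic dimension (\cite[Theorem 7.7.1]{Tr15}; see \cite{M17} for Hilbert spaces). Let $X_i$ be independent, centred, self-adjoint Hilbert--Schmidt operators with $\|X_i\|\le U$, such that $\sum EX_i^2$ has norm at most $v$ and trace at most $Dv$. Then for $t\ge1$, $\|\sum X_i\|\le C(\sqrt{vt}+Ut)$ with probability at least $1-C(1+D)e^{-t}$.

Take $X_i$ to be $W_\zeta k_{x_i}\otimes W_\zeta k_{x_i}$ minus its mean. For every $u$,
\[
U:=\|W_\zeta k_u\|^2=\frac1{(2\pi)^dn}\int\frac{d\xi}{|1-(\zeta/\tau)(\ip\xi/M)^{2s}|}\lesssim\frac{M^d}n\log\frac2\Delta .
\]
Also $\sum EX_i^2\le UW_\zeta\bar SW_\zeta$. This operator has trace $nU^2$, and norm at most $3U/\Delta$ since $\bar S\le T$. Taking $t$ to be a large multiple of $\log n$ proves \eqref{eq:conc} on a net of parameters of polynomial size, with probability $1-O(n^{-2})$. Moving $\zeta$ by at most $\Delta\tau/2$ changes the multiplier $W_\zeta$ by a bounded factor, so the bound extends to all parameters. Now apply the Borel--Cantelli lemma.

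The choice $\zeta=-\tau$, $\Delta=1$ gives
\begin{equation}\label{eq:form}
\pm(S-\bar S)\le o(1)(\tau+T),\qquad\tfrac12(\tau+T)\le\tau+\tilde S\le2(\tau+T).
\end{equation}
Applying $S\le2(\tau+T)$ to a smooth bump of radius $R\le1$ gives the counting bound, which is trivial for $R>1$.

Take order $M^d$ disjoint translates, inside $\cX$, of a smooth bump of radius $1/M$. On their span, $\ip{g,\bar Sg}=\ip{g,Tg}\gtrsim\tau\|g\|^2$. By \eqref{eq:form}, $S$ has at least $cM^d$ eigenvalues above $c\tau$. Conversely, let $\chi_1\in C_c^\infty((-1,2)^d)$ equal one on $\cX$. Then
\[
\ip{g,Sg}=\ip{\chi_1g,S\chi_1g}\lesssim\tau\|g\|^2+n\|\chi_1g\|_{L^2}^2.
\]
The last term is $O(\tau\|g\|^2)$ if the $O(M^d)$ Fourier coefficients of $\chi_1g$ on $(-1,2)^d$ with frequency at most $M$ vanish. So $S$ has at most $CM^d$ eigenvalues above $C\tau$. Choosing $M$ to be suitable multiples of $m^{1/d}$ completes the proof.
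\end{proof}

The rest of the argument is deterministic. Fix $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$ and $\chi=1$ near $x$. Let $J$ be the adjoint in $\cH$ of multiplication by $\chi$. Then $Jk_u=\chi(u)k_u$, and therefore
\begin{equation}\label{eq:J}
Jk_x=k_x,\qquad J\tilde S=S\chi,\qquad\chi\tilde A-AJ=A(\chi-J)\tilde A .
\end{equation}
The third identity follows from the second on multiplying by $A^{-1}$ on the left and $\tilde A^{-1}$ on the right.

\begin{lemma}[Resolvents]\label{lem:res}
Under \eqref{eq:zeta}, for all $g\in\cH$,
\begin{equation}\label{eq:res}
\big\|\{(S-\zeta)^{-1}J-J(T-\zeta)^{-1}\}g\big\|\lesssim\Big(\frac1{M\Delta}+\sqrt{\frac\eta\Delta}\Big)\frac{\|W_\zeta g\|}{\sqrt{\tau\Delta}} .
\end{equation}
Moreover,
\begin{equation}\label{eq:res1}
\|(AJ-JA_0)g\|+\|(\chi-J)\tilde Ag\|+\|A_0^{-1/2}(\tilde A-A_0)g\|\lesssim\sqrt\theta\,\|A_0^{1/2}g\| .
\end{equation}
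\end{lemma}

\begin{proof}
The operator $W_\zeta(T-\zeta)W_\zeta$ is unitary. So \eqref{eq:conc} and a Neumann series give
\begin{equation}\label{eq:neumann}
(\tilde S-\zeta)^{-1}=(T-\zeta)^{-1}+W_\zeta YW_\zeta,\qquad\|Y\|\lesssim\sqrt{\eta/\Delta}.
\end{equation}
In Fourier variables, $\chi-J$ has kernel $(2\pi)^{-d}\hat\chi(\xi-\xi')(1-\ip{\xi'}^{2s}/\ip\xi^{2s})$. Since
\[
\ip\xi^s\big|1-\ip{\xi'}^{2s}/\ip\xi^{2s}\big|\lesssim\ip{\xi-\xi'}^C\ip{\xi'}^{s-1},
\]
Young's inequality gives $\|(\chi-J)g\|\lesssim\|g\|_{H^{s-1}}$. Next, $\ip\xi^{-1}W_\zeta(\xi)\lesssim M^{-1}(\tau\Delta)^{-1/2}$. This is clear for $\ip\xi\ge M/2$. For $\ip\xi<M/2$ it follows from $W_\zeta(\xi)\lesssim n^{-1/2}\ip\xi^s$ and $s\ge1$. Hence
\begin{equation}\label{eq:comm}
\|(\chi-J)(\tilde S-\zeta)^{-1}g\|\lesssim M^{-1}(\tau\Delta)^{-1/2}\|W_\zeta g\|.
\end{equation}
By \eqref{eq:J},
\[
(S-\zeta)^{-1}J-J(\tilde S-\zeta)^{-1}=(S-\zeta)^{-1}S\,(\chi-J)(\tilde S-\zeta)^{-1},
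\]
and $\|(S-\zeta)^{-1}S\|\le3/\Delta$. This proves \eqref{eq:res}. Taking $\zeta=-\tau$ and $\Delta=1$ in \eqref{eq:res}, \eqref{eq:comm} and \eqref{eq:neumann} gives \eqref{eq:res1}.
\end{proof}

For $f_0\in\cF$ with $\alpha<s$, extend $f_0$ to $\R^d$ with fixed compact support and H\"older norm $O(L)$. Define $f_M$ by multiplying its Fourier transform by a smooth even cutoff, equal to one on $|\xi|\le M/4$ and zero outside $|\xi|\le M/2$. The dyadic frequency blocks of the extension are $O(2^{-j\alpha})$ in both $L^\infty$ and $L^2$. Summing over them gives
\begin{equation}\label{eq:approx}
\|f_0-f_M\|_\infty\lesssim M^{-\alpha},\qquad\|f_M\|\lesssim M^{s-\alpha},\qquad\|\ip D^{2s}f_M\|_\infty\lesssim M^{2s-\alpha},
\end{equation}
where $\ip D^{2s}$ is the multiplier $\ip\xi^{2s}$.

\begin{proof}[Proof of Proposition \ref{prop:matern}(a)]
Fix $\tau>0$, so that $M\asymp\lambda$. By \eqref{eq:res1}, $\|Ak_x\|\lesssim M^{-\gamma}$. By \eqref{eq:J} and \eqref{eq:res1},
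\[
\ip{k_x,Ak_x}=\ip{k_x,\tilde Ak_x}-\ip{Ak_x,(\chi-J)\tilde Ak_x}\sim\ip{k_x,A_0k_x}.
\]
Let $\varsigma_n$ be $\lambda^{2\gamma}$ times the spectral measure of $S$ at $k_x$. For every $\tau>0$ we obtain
\[
\int\frac{\varsigma_n(dt)}{\tau+t}\to(2\pi)^{-d}\int\frac{d\xi}{1+\tau|\xi|^{2s}}=c\int_0^\infty\frac{t^{-d/(2s)}}{\tau+t}\,dt .
\]
The functions $(1+t)/(\tau+t)$ span a dense subspace of $C[0,\infty]$. Hence $(1+t)^{-1}\varsigma_n(dt)$ converges weakly to $c(1+t)^{-1}t^{-d/(2s)}dt$. By \eqref{eq:dict}, $\sigma_n\asymp\lambda^{-\gamma}$, and $t_n^2/\sigma_n^2$ tends to a ratio of beta integrals, equal to $1-d/(2s)$.

Furthermore, $\lambda^{2\gamma}(\sigma_m^2-\sigma_n^2)$ lies between the $\varsigma_n$-integrals of $t/(1+t)$ over $[0,\mu_{m+1})$ and $[0,\mu_{m+1}]$, where $\mu_{n+1}=0$. So it is bounded, or tends to zero, exactly when $\mu_{m+1}$ does. Lemma \ref{lem:conc} and the monotonicity of $\mu_j$ turn this into the stated conditions.
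\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:matern}(b)]
Take $M=\lambda$, so that $\tau=1$. Put $a=Ak_x$, $\tilde a=\tilde Ak_x$ and $\|g\|_*^2=\ip{g,(1+T)g}$. The weights of $\nu_n$ are $a(x_i)$, and $Sa=k_x-a$. Therefore
\begin{equation}\label{eq:bn}
b_n=\sum_ia(x_i)(f_0-f_\lambda)(x_i)+(f_\lambda-f_0)(x)-\ip{a,f_\lambda}.
\end{equation}

We first show that $\tilde a$ is localized, by a Combes--Thomas type argument with polynomial weights. With $\varpi=\sum_i\delta_{x_i}+n1_{\cX^c}\,du$, the function $\tilde a$ solves $\ip D^{2s}\tilde a+\tilde a\varpi=\delta_x$. In particular, $(\ip D^{2s}+n)\tilde a$ is a compactly supported finite measure. So all derivatives of the Fourier transform of $\tilde a$ are $O(\ip\xi^{-2s})$ for fixed $n$, and $a_\ell(u)=(u-x)_j^\ell\,\tilde a(u)$ belongs to $\cH$ for each coordinate $j$ and integer $\ell\ge0$.

For $1\le\ell\le2s$, multiply the equation by $(u-x)_j^\ell$, which removes $\delta_x$, and test it against $a_\ell$. The Leibniz rule in Fourier variables and \eqref{eq:form} give
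\[
\|a_\ell\|_*^2\lesssim\ip{a_\ell,(1+\tilde S)a_\ell}\lesssim\sum_{q=1}^\ell\int\ip\xi^{2s-q}|\hat a_{\ell-q}||\hat a_\ell|\,d\xi\lesssim\sum_{q=1}^\ell\lambda^{-q}\|a_{\ell-q}\|_*\|a_\ell\|_* ,
\]
since $\ip\xi^{2s-q}\le\lambda^{-q}(\ip\xi^{2s}+n)$. As $\|\tilde a\|_*\lesssim\lambda^{-\gamma}$, induction yields $\|a_\ell\|_*\lesssim\lambda^{-\gamma-\ell}$.

Now take $\ell=\lfloor2s\rfloor$. Since $\gamma\ge1/2$, we have $\ell\ge\gamma+d$. By \eqref{eq:form},
\[
\int(1+\lambda|u-x|)^{2\ell}\,\tilde a(u)^2\,\{\varpi(du)+n\,du\}\lesssim\lambda^{-2\gamma}.
\]
By the counting bound, $(1+\lambda|u-x|)^{-2\ell}$ has integral $O(n\lambda^{-d})=O(\lambda^{2\gamma})$ against the same measure. Cauchy--Schwarz gives $\sum_i|\tilde a(x_i)|+n\|\tilde a\|_{L^1}\lesssim1$. We also get
\[
\|(\tilde S-S)\tilde a\|\le n\|\tilde a\|_{L^2(\cX^c)}\lesssim\sqrt n\,\lambda^{-\gamma-\ell}\le\lambda^{-s}=n^{-1/2}.
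\]
Since $a-\tilde a=A(\tilde S-S)\tilde a$, both $\|a-\tilde a\|$ and $\|S^{1/2}(a-\tilde a)\|$ are $O(n^{-1/2})$. Hence $\sum_i|a(x_i)|\lesssim1$, and by \eqref{eq:approx},
\[
|\ip{a,f_\lambda}|\le\|\tilde a\|_{L^1}\|\ip D^{2s}f_\lambda\|_\infty+\|a-\tilde a\|\|f_\lambda\|\lesssim\lambda^{-\alpha}.
\]
So \eqref{eq:bn} gives $\bar b_n\lesssim\lambda^{-\alpha}$.

For the lower bound, let $f_0\in\cF$ be a bump of radius $1/(K\lambda)$ with maximum $f_0(x)\asymp(K\lambda)^{-\alpha}$. The weight vector of $\nu_m$ has norm $t_m\le t_n$. By the counting bound, $|E_{f_0}\nu_m|\le t_n\|\bof_0\|\lesssim K^{-d/2}f_0(x)$. A large constant $K$ gives $|b_m|\ge f_0(x)/2$.
\end{proof}

For part (c), define $M$ by $\tau=\mu_{m+1}$. By Lemma \ref{lem:conc}, $M\asymp m^{1/d}$ is admissible, $\theta\asymp\theta_m$ and $\tau\lesssim1$. Let $\Pi_0=1_{[0,\tau]}(T)$ and $r_0=(1+T)^{-1}\Pi_0k_x$. Write $g\approx g'$ if $\|g-g'\|\lesssim\sqrt\theta M^{-\gamma}$.

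\begin{lemma}[Spectral projections]\label{lem:proj}
If $v=\varphi(T)A_0k_x$ with $|\varphi|\le2$, then $\Pi Jv\approx J\Pi_0v$.
\end{lemma}

\begin{proof}
We have $\Pi J-J\Pi_0=\Pi J(1-\Pi_0)-(1-\Pi)J\Pi_0$. Split the spectrum of $T/\tau$ into the outer parts $[0,\frac12)$ and $(\frac32,\infty)$, the intervals $\{2\Delta<\pm(t-1)\le4\Delta\}$ for dyadic $\Delta\in[\theta,\frac18]$, and a central part within $4\theta$ of $1$.

The set $|t-1|\le4\Delta$ corresponds to a frequency shell of volume $O(\Delta M^d)$. So the component of $v$ in it has norm $O(\sqrt\Delta M^{-\gamma})$. This disposes of the central part.

For any other part, let $\Pi_0'$ be its spectral projection for $T$. Let $\Pi'=\Pi$ if the part lies above $1$, and $\Pi'=1-\Pi$ otherwise. We must bound $Z=\Pi'J\Pi_0'$. With $R_S=(S-\zeta)^{-1}$ and $R_T=(T-\zeta)^{-1}$,
\begin{equation}\label{eq:sylv}
R_SZ-ZR_T=\mathcal E:=\Pi'(R_SJ-JR_T)\Pi_0',\qquad\text{so}\qquad Z=(R_SZ-\mathcal E)(T-\zeta)\Pi_0' .
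\end{equation}
For a dyadic interval, take $\zeta=\tau(1\pm3\Delta+i\Delta)$. Then $\|R_S\Pi'\|\le1/(3\Delta\tau)$ and $\|(T-\zeta)\Pi_0'\|\le\sqrt2\Delta\tau$. Their product is at most $\sqrt2/3<1$, so \eqref{eq:res} gives $\|Z\|\lesssim1/(M\Delta)+\sqrt{\eta/\Delta}$. These intervals together contribute at most a multiple of
\[
M^{-\gamma}\sum_\Delta\Big(\frac1{M\sqrt\Delta}+\sqrt\eta\Big)\lesssim M^{-\gamma}\Big(\frac1{M\sqrt\theta}+\sqrt\eta\log n\Big)\lesssim\sqrt\theta M^{-\gamma}.
\]
For the outer parts, take $\zeta=-\tau$. On $[0,\frac12)$ the same argument applies, with product at most $3/4$. On $(\frac32,\infty)$, rewrite \eqref{eq:sylv} as $Z=(S+\tau)\Pi'(ZR_T+\mathcal E)$, where $\|(S+\tau)\Pi'\|\|R_T\Pi_0'\|\le4/5$. In both cases $\|Z\|\lesssim\sqrt\theta$, while $\|v\|\lesssim M^{-\gamma}$.
\end{proof}

\begin{lemma}[Rank gap]\label{lem:r}
We have $r\approx Jr_0$ and $Sr/\tau\approx JTr_0/\tau$. Moreover, $\sum_i|(r-\chi r_0)(x_i)|^2\lesssim\tau\theta M^{-2\gamma}$.
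\end{lemma}

\begin{proof}
Let $F(t)$ be $1/(1+t)$ or $t/\{\tau(1+t)\}$. Put $\tilde F(t)=(1+t/\tau)F(t)$, which is at most $2$ on $[0,\tau]$, and $J'=\Pi J\Pi_0$. By \eqref{eq:res1}, the operator
\[
SJ'-J'T=\tau^{-1}\Pi(\tau+S)(JA_0-AJ)(\tau+T)\Pi_0
\]
has norm $O(\tau\sqrt\theta)$. Since $\tau\lesssim1$, it follows that $\|h(S)J'-J'h(T)\|\lesssim\sqrt\theta$ for each of $h(t)=t/\tau$, $1+t/\tau$ and $1/(1+t)$. These functions are bounded on $[0,\tau]$, so the same estimate holds for their product $\tilde F$. Using in turn \eqref{eq:res1}, Lemma \ref{lem:proj}, this estimate and Lemma \ref{lem:proj} again,
\[
F(S)\Pi k_x=\tilde F(S)\Pi AJk_x\approx\tilde F(S)\Pi JA_0k_x\approx\tilde F(S)J'A_0k_x\approx\Pi JF(T)\Pi_0k_x\approx JF(T)\Pi_0k_x .
\]
This proves the first two claims.

They imply $r'\approx Jr_0'$, where $r'=A^{-1}r$ and $r_0'=A_0^{-1}r_0$. Also $\|r_0'\|\lesssim M^{-\gamma}$. By \eqref{eq:J},
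\[
r-\chi r_0=A\big\{r'-Jr_0'-(\chi-J)\tilde Ar_0'\big\}+\chi(\tilde A-A_0)r_0' .
\]
Apply $S^{1/2}$ to this identity. We have $\|S^{1/2}A\|\le\sqrt\tau$ and $\|S^{1/2}\chi g\|\le\|S^{1/2}g\|\le\sqrt{2\tau}\|A_0^{-1/2}g\|$, so the last claim follows from \eqref{eq:res1}.
\end{proof}

\begin{lemma}\label{lem:bessel}
Let $\Omega=\sqrt{M^2-1}$. Then $n\|r_0\|_\infty\lesssim\tau M^d$, and for $|u|\ge1/M$,
\[
nr_0(x+u)=-\frac{c_M\,\tau M^d}{(M|u|)^{(d+1)/2}}\Big\{\cos\Big(\Omega|u|-\frac{(d+1)\pi}4\Big)+O\Big(\frac1{M|u|}\Big)\Big\},\qquad c_M\asymp1 .
\]
\end{lemma}

\begin{proof}
We have $nr_0(x+u)=(2\pi)^{-d}\int_{|\xi|\ge\Omega}w(|\xi|)e^{i\xi\cdot u}d\xi$, where now $w(t)=n/\{n+(1+t^2)^s\}$. Here $w(\Omega)\asymp\tau$, and $|w^{(k)}(t)|\lesssim nt^{-2s-k}$ for $t\ge\Omega$ and $k\le2$. This gives the uniform bound.

Let $\mathcal J_\nu$ be the Bessel function, and put
\[
D_t(u)=(2\pi)^{-d}\int_{|\xi|\le t}e^{i\xi\cdot u}d\xi=\Big(\frac t{2\pi|u|}\Big)^{d/2}\mathcal J_{d/2}(t|u|).
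\]
Then $nr_0(x+u)=-w(\Omega)D_\Omega(u)-\int_\Omega^\infty w'(t)D_t(u)\,dt$. The first term has the stated form, because $\mathcal J_\nu(z)=\sqrt{2/(\pi z)}\{\cos(z-\nu\pi/2-\pi/4)+O(1/z)\}$. In the second, integrate by parts using $\frac d{dt}\{t^{d/2+1}\mathcal J_{d/2+1}(t|u|)\}=|u|t^{d/2+1}\mathcal J_{d/2}(t|u|)$. This bounds it by a multiple of $\tau M^d(M|u|)^{-(d+3)/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:matern}(c)]
By Lemma \ref{lem:r}, every $g\in\cH$ satisfies
\begin{equation}\label{eq:test}
\sum_ir(x_i)g(x_i)=\ip{Sr,g}=\ip{Tr_0,\chi g}+O\big(\tau\sqrt\theta M^{-\gamma}\|g\|\big),\qquad\ip{Tr_0,\chi g}=n\int r_0\chi g .
\end{equation}

\emph{Upper bound.} Take $g=f_M$. Its frequencies are at most $M/2$ and $\hat\chi$ decays rapidly, so $\|\Pi_0(\chi f_M)\|\lesssim M^{-1}\|f_M\|$. Since $Tr_0$ lies in the range of $\Pi_0$ and has norm $O(\tau M^{-\gamma})$, \eqref{eq:approx} shows that \eqref{eq:test} is $O(\tau M^{d/2-\alpha}\sqrt\theta)$.

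Lemma \ref{lem:bessel} and the counting bound on dyadic annuli give $\sum_i|r_0(x_i)|\lesssim\tau\Lambda(M)$. By Lemma \ref{lem:r}, Cauchy--Schwarz and $\sqrt{n\tau}M^{-\gamma}=\tau M^{d/2}$,
\[
\sum_i|r(x_i)|\lesssim\tau\{\Lambda(M)+M^{d/2}\sqrt\theta\}.
\]
Multiplying by $\|f_0-f_M\|_\infty\lesssim M^{-\alpha}$ bounds the rest of $\br_m^T\bof_0$.

\emph{Lower bound.} Let $R=c_0/\theta$ for a small constant $c_0$, so that $R\to\infty$ and $R\le c_0M$. Take a smooth $\psi:\R^d\to[0,1]$, supported in $1\le|v|\le2R$ and equal to one on $2\le|v|\le R$, with derivatives bounded uniformly in $R$. Define
\[
g(x+u)=M^{-\alpha}\psi(Mu)\cos\big(\Omega|u|-(d+1)\pi/4\big).
\]
A fixed multiple of $g$ lies in $\cF$. Also $\|g\|\lesssim M^{\gamma-\alpha}R^{d/2}$, and $\chi g=g$ if $c_0$ is small. By Lemma \ref{lem:bessel} and polar coordinates,
\[
\Big|n\int r_0g\Big|\ge\tau M^{-\alpha}\Big\{c\int_2^Rt^{\frac{d-3}2}\cos^2\Big(\frac{\Omega t}M-\frac{(d+1)\pi}4\Big)dt-C\int_1^{2R}t^{\frac{d-5}2}dt\Big\}\ge c'\tau M^{-\alpha}\Lambda(R)
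\]
for large $n$. The error in \eqref{eq:test} is at most $C'\sqrt{c_0}\,\tau M^{-\alpha}R^{(d-1)/2}$. Neither $c'$ nor $C'$ depends on $c_0$. A small enough $c_0$ therefore gives $G_m\gtrsim\tau M^{-\alpha}\Lambda(1/\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matern}]
The claim for $\alpha<\gamma$ follows from parts (a) and (b) of Proposition \ref{prop:matern}. Let $\alpha\ge\gamma$. If $\beta<1$, then $m^*=\lambda^d$, necessity in (i) follows from (a), and (iii) is vacuous. This covers $\alpha\ge s$, in which case we may replace $\alpha$ by a value in $(s-\frac12,s)$ for the upper bounds. So we may assume $\alpha<s$.

Put $M=m^{1/d}$, $m_1=\lfloor n/\log^6n\rfloor$ and
\[
\Psi_1(M)=\lambda^\gamma nM^{-2s-\alpha}\Lambda(M),\qquad\Psi_2(M)=\lambda^\gamma n^{1/2}M^{d-2s-\alpha}\log^2n .
\]
By (c), $\lambda^\gamma G_m\lesssim\Psi_1(M)+\Psi_2(M)$ for $\lambda^d\lesssim m\le m_1$.

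The function $\Psi_1(M)$ equals $(\lambda^\beta/M)^{2\gamma+\alpha+(d+1)/2}$, multiplied by $\log M$ if $d=1$. It is therefore bounded for $m\gtrsim m^*$ and tends to zero for $m\gg m^*$. The function $\Psi_2$ is decreasing, and by \eqref{eq:C},
\[
\Psi_2(\lambda^\beta)=\lambda^{\beta(d+1)/2}n^{-1/2}\log^2n=O(n^{-c})\qquad\text{for some }c>0 .
\]

For $m>m_1$, let $M_1\asymp m_1^{1/d}$ be the frequency with $\tau_1=nM_1^{-2s}=\mu_{m_1+1}$. By Lemma \ref{lem:r}, $\|\br_m\|\le\|\br_{m_1}\|\lesssim\sqrt{\tau_1}M_1^{-\gamma}$. The projection of $\bof_0$ onto the span of $\{\bv_j:j>m_1\}$ has norm at most $\sqrt n\|f_0-f_{M_1}\|_\infty+\sqrt{\tau_1}\|f_{M_1}\|\lesssim\sqrt nM_1^{-\alpha}$. Hence $\lambda^\gamma G_m\lesssim\Psi_2(M_1)\log n\to0$.

We have shown that $\lambda^\gamma G_m$ is bounded for $m\gtrsim m^*$ and tends to zero for $m\gg m^*$. Together with (a), (b), \eqref{eq:gap} and Lemma \ref{lem:general}, this proves (ii) and the sufficiency in (i).

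Finally, let $\beta\ge1$. By (a), both properties in (i) require $m\gtrsim\lambda^d$. If $\lambda^d\lesssim m\lesssim m^*$, then \eqref{eq:C} gives $\theta_m\asymp1/M$, so $\lambda^\gamma G_m\asymp\Psi_1(M)$ by (c). This is bounded away from zero, which rules out exactness. If moreover $m\ll m^*$, it tends to infinity, and $\bar b_m\ge G_m-\bar b_n\gg\lambda^{-\gamma}\asymp\sigma_m$. This proves (iii) and, on passing to subsequences, the necessity in (i).
\end{proof}

\end{document}
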